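\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\numberwithin{equation}{section}

\begin{document}

\title[First eigenvalue of the weighted $p$-Laplacian]{A short proof of the sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wang on the first nonzero eigenvalue of the weighted $p$-Laplacian on a compact Bakry-\'Emery manifold with empty or convex boundary. One application of the maximum principle to the product $u(x)u(y)$ of two values of an eigenfunction covers all $1<p<\infty$ and all curvature lower bounds $\kappa\in\R$.
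\end{abstract}

\maketitle

\section{Introduction}

The first nonzero eigenvalue of a compact manifold is the best constant in its Poincar\'e inequality, and bounding it from below by curvature and diameter is a classical problem of geometric analysis. For the Laplacian and the $f$-Laplacian, the optimal bounds were reached through the gradient estimates of \cite{Li79,LY80,ZY84,Kroger92,BQ00}. Much shorter proofs, which compare the values of a solution at two points, were given later by Andrews and Clutterbuck \cite{AC13} and by Andrews and Ni \cite{AN12}.

The same problem has been studied for the weighted $p$-Laplacian
\begin{equation*}
\Delta_{p,f}u:=e^{f}\operatorname{div}\left(e^{-f}|\nabla u|^{p-2}\nabla u\right),\qquad 1<p<\infty .
\end{equation*}
For constant $f$, sharp bounds are due to Matei \cite{Matei00}, Valtorta \cite{Valtorta12}, and Naber and Valtorta \cite{NV14}. For general $f$, Li and Wang settled the cases $p\le 2$ and $\kappa\le 0$ in \cite{LW1} and the remaining case in \cite{LW2}. The aim of this paper is to prove their theorem by a two-point argument that does not depend on the range of $p$ or the sign of $\kappa$.

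Throughout, $(M^n,g)$ is a compact connected Riemannian manifold with intrinsic distance $d$, and $f$ is a smooth function. If $\p M\neq\emptyset$, we regard $M$ as the closure of a $C^2$ domain in a smooth manifold to which $g$ and $f$ extend, and we write $\nu$ for the outward unit normal. The boundary is convex if $II(X,X)=\langle\nabla_X\nu,X\rangle\ge0$ for all tangent vectors $X$, and strictly convex if $II$ is positive definite. The first nonzero eigenvalue of $\Delta_{p,f}$ is
\begin{equation}\label{lambda}
\lambda_{p,f}=\inf\left\{\frac{\int_M|\nabla u|^pe^{-f}d\mu_g}{\int_M|u|^pe^{-f}d\mu_g}:\ u\in W^{1,p}(M)\setminus\{0\},\ \int_M|u|^{p-2}u\,e^{-f}d\mu_g=0\right\}.
\end{equation}
We use the following standard existence and regularity facts (see \cite{Tolksdorf84}, and \cite{Lieberman88} for the boundary). The infimum is attained by a function $u\in C^1(M)$ which solves
\begin{equation}\label{PDE}
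\Delta_{p,f}u=-\lambda_{p,f}|u|^{p-2}u
\end{equation}
weakly and satisfies $\p_\nu u=0$ on $\p M$. This function is smooth near every interior point at which $u\ne0$ and $\nabla u\neq0$. By the constraint in \eqref{lambda}, it changes sign.

\begin{theorem}[Li and Wang \cite{LW1,LW2}]\label{main}
Let $1<p<\infty$ and $\kappa\in\R$. Suppose that $M$ has diameter $D$, that $\p M$ is empty or $C^2$ and convex, and that $\Ric+\nabla^2f\ge\kappa\,g$. Then
\begin{equation*}
\lambda_{p,f}\ge\mu_p(\kappa,D),
\end{equation*}
where $\mu_p(\kappa,D)$ denotes the first nonzero Neumann eigenvalue on $[-D/2,D/2]$ of
\begin{equation}\label{ODE}
(p-1)|\vp'|^{p-2}\vp''-\kappa\,t\,|\vp'|^{p-2}\vp'=-\mu|\vp|^{p-2}\vp .
\end{equation}
\end{theorem}

Equation \eqref{ODE} is \eqref{PDE} on an interval with $f=\kappa t^2/2$, so $\mu_p(\kappa,D)$ is the infimum \eqref{lambda} for that weighted interval. The theorem contains the estimate of Zhong and Yang \cite{ZY84} ($p=2$, $\kappa=0$, $f=0$), that of Valtorta \cite{Valtorta12} ($\kappa=0$, $f=0$), and that of Bakry and Qian \cite{BQ00} for the $f$-Laplacian ($p=2$).

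The proof in \cite{LW2} derives a sharp gradient comparison from a Bochner formula for $\Delta_{p,f}$. It then finds a one-dimensional model with the same range as $u$, and shows that the symmetric model is the shortest. Another route to sharp $p$-Poincar\'e inequalities is Klartag's needle decomposition \cite{Klartag17}, followed by an optimization over one-dimensional measures; see Cavalletti and Mondino \cite{CM17} and Calderon \cite{Calderon19}.

The closest earlier argument is the modulus of continuity proof for $p\le2$; see \cite[Section 8]{Andrews15} and \cite[Section 2]{LW1}. Its elliptic form, given by Zhang and Wang \cite{ZW17} following Ni \cite{Ni13}, maximizes $(u(y)-u(x))/\vp(d(x,y)/2)$. The last step there is the inequality $A^{p-1}+B^{p-1}\le2\left(\frac{A+B}{2}\right)^{p-1}$ for $A=u(y)$ and $B=-u(x)$. For $p>2$ and distinct positive $A,B$, this inequality is false.

We replace the difference by a product, and maximize
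\begin{equation}\label{Q}
Q(x,y)=\frac{-u(x)\,u(y)}{\vp\left(d(x,y)/2\right)^2}.
\end{equation}
The function $v=\log|u|$ satisfies the same equation on both sides of the nodal set, and that equation involves only derivatives of $v$. At a maximum of $Q$, the two values of $|\nabla v|$ both equal $\vp'/\vp$. The nonlinear terms therefore cancel exactly, for every $p$. Moreover, the maximum stays away from the diagonal, the nodal set and the critical set of $u$, so no degenerate case arises.

The variations of a minimizing geodesic that we use are those of \cite{AC13,AN12,LW1}. Passing to the logarithm of a positive eigenfunction before applying a multi-point maximum principle is also a known device. It appears in the concavity theorems of Korevaar \cite{Korevaar83} and, for the $p$-Laplacian, Sakaguchi \cite{Sakaguchi87}, and in the proof of the fundamental gap conjecture \cite{AC11}. What is new, as far as we know, is the choice \eqref{Q}, which couples the positive and negative parts of an eigenfunction in this way.

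Section 2 contains the maximum principle argument. In Section 3 we construct the comparison function $\vp$, and in Section 4 we deduce Theorem \ref{main}. Section 5 recalls why the bound cannot be improved.

\section{The Two-Point Comparison Theorem}

This section shows that any positive increasing solution of the one-dimensional equation gives a lower bound for $\lambda_{p,f}$.

\begin{theorem}\label{comparison}
In the setting of Theorem \ref{main}, assume that $\p M$ is empty or strictly convex. Let $\sigma\in\R$, and let $\vp$ be a $C^2$ function on an open interval containing $[0,D/2]$ such that $\vp>0$, $\vp'>0$ and
\begin{equation}\label{phi}
(p-1)(\vp')^{p-2}\vp''-\kappa\,t\,(\vp')^{p-1}=-\sigma\vp^{p-1}.
\end{equation}
Then $\lambda_{p,f}\ge\sigma$.
\end{theorem}

\begin{proof}
Let $u$ be the eigenfunction in \eqref{PDE}. Set $v=\log|u|$ on $\{u\ne0\}$ and $\psi=\log\vp$, so that $\psi'>0$. Where $u>0$ we have $|\nabla v|^{p-2}\nabla v=u^{1-p}|\nabla u|^{p-2}\nabla u$, and where $u<0$ the same holds with $-u$ in place of $u$. Hence \eqref{PDE} gives
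\begin{equation}\label{logu}
\Delta_{p,f}v=-\lambda_{p,f}-(p-1)|\nabla v|^p
\end{equation}
at all interior points with $u\ne0$ and $\nabla u\ne0$. In the same way, \eqref{phi} gives
\begin{equation}\label{logphi}
(p-1)(\psi')^{p-2}\psi''-\kappa\,t\,(\psi')^{p-1}=-\sigma-(p-1)(\psi')^p .
\end{equation}

The function $Q$ in \eqref{Q} is continuous on $M\times M$, and its maximum is positive because $u$ changes sign. Let $(x_0,y_0)$ be a maximum point. Then $u(x_0)u(y_0)<0$, and in particular $x_0\ne y_0$. Near this point,
\begin{equation*}
\log Q(x,y)=v(x)+v(y)-2\psi\left(d(x,y)/2\right).
\end{equation*}
Put $\ell=d(x_0,y_0)/2$, and let $\gamma:[-\ell,\ell]\to M$ be a unit speed shortest curve from $x_0$ to $y_0$. From now on, $\psi'$ and $\psi''$ are evaluated at $\ell$.

\medskip
\textbf{Case 1:} $\p M=\emptyset$.

Let $\gamma_r$ be any smooth variation of the geodesic $\gamma=\gamma_0$, and let $L(r)$ be its length. Since $\psi$ is increasing and $L(r)$ is at least the distance between the endpoints of $\gamma_r$, the function
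\begin{equation*}
F(r)=v(\gamma_r(-\ell))+v(\gamma_r(\ell))-2\psi\left(L(r)/2\right)
\end{equation*}
has a local maximum at $r=0$. (No smoothness of $d$ is needed for this.) The endpoints can be moved in arbitrary directions, so $F'(0)=0$ and the first variation formula give
\begin{equation}\label{first}
\nabla v(x_0)=-\psi'\,\gamma'(-\ell),\qquad \nabla v(y_0)=\psi'\,\gamma'(\ell).
\end{equation}
Thus $|\nabla v|=\psi'>0$ at both points, and $v$ is smooth near them.

Take a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $e_n=\gamma'$, and write $v_{ii}=\nabla^2v(e_i,e_i)$. For $\gamma_r(s)=\gamma((1+r/\ell)s)$ we have $L(r)=2(\ell+r)$, and $F''(0)\le0$ reads
\begin{equation}\label{along}
v_{nn}(x_0)+v_{nn}(y_0)\le2\psi''.
\end{equation}
For $i<n$ and $\gamma_r(s)=\exp_{\gamma(s)}(re_i(s))$ we have $L'(0)=0$ and $L''(0)=-\int_{-\ell}^{\ell}\sec(e_i,e_n)\,ds$. Summing the inequalities $F''(0)\le0$ over $i<n$, we get
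\begin{equation}\label{across}
\sum_{i<n}\left(v_{ii}(x_0)+v_{ii}(y_0)\right)\le-\psi'\int_{-\ell}^{\ell}\Ric(e_n,e_n)\,ds .
\end{equation}
By \eqref{first}, we also have
\begin{equation}\label{drift}
\langle\nabla f,\nabla v\rangle(x_0)+\langle\nabla f,\nabla v\rangle(y_0)=\psi'\,(f\circ\gamma)'\Big|_{-\ell}^{\ell}=\psi'\int_{-\ell}^{\ell}\nabla^2f(e_n,e_n)\,ds .
\end{equation}

At each of the two points $\nabla v=\pm\psi'e_n$, and therefore
\begin{equation*}
\Delta_{p,f}v=(\psi')^{p-2}\Big((p-1)v_{nn}+\sum_{i<n}v_{ii}-\langle\nabla f,\nabla v\rangle\Big).
\end{equation*}
Adding the two values and using \eqref{along}, \eqref{across}, \eqref{drift} and $\Ric+\nabla^2f\ge\kappa\,g$, we obtain
\begin{equation*}
\Delta_{p,f}v(x_0)+\Delta_{p,f}v(y_0)\le2\left((p-1)(\psi')^{p-2}\psi''-\kappa\,\ell\,(\psi')^{p-1}\right).
\end{equation*}
By \eqref{logu} and \eqref{logphi}, this says
\begin{equation*}
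-2\lambda_{p,f}-2(p-1)(\psi')^p\le-2\sigma-2(p-1)(\psi')^p ,
\end{equation*}
that is, $\lambda_{p,f}\ge\sigma$.

\medskip
\textbf{Case 2:} $\p M$ is nonempty and strictly convex.

We show that $\gamma$ is a geodesic which, together with its endpoints, lies in the interior of $M$. The argument of Case 1 then applies unchanged.

Let $h$ be a $C^2$ defining function for $M$, negative inside, and put $\rho=e^{Kh}-1$. On $\p M$ we have $\nabla^2\rho=K(\nabla^2h+K\,dh\otimes dh)$, and $\nabla^2h=|\nabla h|\,II$ on tangent vectors. So for large $K$, the Hessian of $\rho$ is positive definite near $\p M$. It follows that short geodesics of the ambient manifold with endpoints in $M$ stay in $M$. Hence $d$ agrees with the ambient distance for nearby points, and $\gamma$ is a geodesic. The function $\rho\circ\gamma$ is nonpositive and has positive second derivative at each of its zeros. It can therefore vanish only at $\pm\ell$, and $\langle\gamma'(\ell),\nu\rangle>0$ if $y_0\in\p M$.

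Suppose that $y_0\in\p M$, and fix a point $z\ne y_0$ of $\gamma$ close to $y_0$. Calabi's barrier $\bar d(y)=d(x_0,z)+d(z,y)$ is smooth near $y_0$ and satisfies $\bar d\ge d(x_0,\cdot)$, $\bar d(y_0)=2\ell$ and $\nabla\bar d(y_0)=\gamma'(\ell)$. Thus $v-2\psi(\bar d/2)$ has a local maximum on $M$ at $y_0$, and its outward normal derivative there is nonnegative. By the Neumann condition, that derivative equals $-\psi'\langle\gamma'(\ell),\nu\rangle<0$, a contradiction. By symmetry, $x_0\notin\p M$ as well.
\end{proof}

\section{One-dimensional Models}

We now produce the functions to which Theorem \ref{comparison} will be applied. For $a<b$, let $w(t)=e^{-\kappa t^2/2}$ and define
\begin{equation}\label{sigma}
\sigma(\kappa,a,b)=\inf\left\{\frac{\int_a^b|\vp'|^pw\,dt}{\int_a^b|\vp|^pw\,dt}:\ \vp\in W^{1,p}(a,b)\setminus\{0\},\ \vp(a)=0\right\}.
\end{equation}
The next lemma is elementary; for $a=0$, compare \cite[Section 2]{LW1}.

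\begin{lemma}\label{model}
The following statements hold.
\begin{enumerate}
\item Equation \eqref{phi} with $\sigma=\sigma(\kappa,a,b)$ has a solution $\vp\in C^2(a,b)$ with $\vp>0$ and $\vp'>0$ on $(a,b)$.
\item $\sigma(\kappa,a,b)$ is continuous in $(\kappa,a,b)$.
\item $\sigma(\kappa,0,D/2)\ge\mu_p(\kappa,D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $W^{1,p}(a,b)$ embeds compactly in $C[a,b]$, the infimum is attained. In particular $\sigma>0$. Replacing a minimizer $\vp$ by $|\vp|$, we may assume $\vp\ge0$. The test functions are free at $b$, so the Euler-Lagrange equation integrates to
\begin{equation}\label{integrated}
w(t)\,|\vp'(t)|^{p-2}\vp'(t)=\sigma\int_t^b\vp^{p-1}w\,ds .
\end{equation}
Thus $\vp$ is $C^1$ and nondecreasing, and so $\vp(b)>0$. The right side of \eqref{integrated} is then a positive $C^1$ function on $[a,b)$. Hence $\vp'>0$, $\vp>0$ and $\vp\in C^2$ on $(a,b)$. Differentiating \eqref{integrated} gives \eqref{phi}.

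(2) The substitution $t=a+(b-a)s$ turns the quotient in \eqref{sigma} into $(b-a)^{-p}$ times a quotient on $[0,1]$. The logarithm of the new weight depends continuously on $(\kappa,a,b)$ in the supremum norm. Changing that logarithm by at most $\delta$ changes every quotient by a factor between $e^{-2\delta}$ and $e^{2\delta}$.

(3) The odd extension of a competitor for $\sigma(\kappa,0,D/2)$ is a competitor for $\mu_p(\kappa,D)$ with the same quotient.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to make the boundary strictly convex by a small conformal change, and to pass to the limit.

\begin{proof}[Proof of Theorem \ref{main}]
Choose a smooth function $\eta\ge0$ on $M$ with $\p_\nu\eta>0$ on $\p M$, for example a constant plus a smooth $C^1$-approximation of a defining function. If $\p M=\emptyset$, take $\eta=0$. For $\eps>0$, set
\begin{equation*}
g_\eps=e^{2\eps\eta}g,\qquad f_\eps=f+n\eps\eta .
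\end{equation*}
The second fundamental form of $\p M$ for $g_\eps$ is $e^{\eps\eta}\left(II+\eps(\p_\nu\eta)\,g\right)$, which is positive definite. Since $(g_\eps,f_\eps)\to(g,f)$ smoothly, the new diameters $D_\eps$ tend to $D$, and $\Ric_{g_\eps}+\nabla^2_{g_\eps}f_\eps\ge\kappa_\eps\,g_\eps$ with $\kappa_\eps\to\kappa$.

We have $e^{-f_\eps}d\mu_{g_\eps}=e^{-f}d\mu_g$ and $|\nabla u|_{g_\eps}\le|\nabla u|_g$ for every $u$. By \eqref{lambda}, the first nonzero eigenvalue $\lambda_\eps$ of $(M,g_\eps,f_\eps)$ is therefore at most $\lambda_{p,f}$. Apply Theorem \ref{comparison} to $(M,g_\eps,f_\eps)$, with the function that Lemma \ref{model}(1) provides on $(-\eps,D_\eps/2+\eps)$. This gives
\begin{equation*}
\lambda_{p,f}\ge\lambda_\eps\ge\sigma\left(\kappa_\eps,-\eps,D_\eps/2+\eps\right).
\end{equation*}
Letting $\eps\to0$ and using parts (2) and (3) of Lemma \ref{model}, we conclude that
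\begin{equation}\label{final}
\lambda_{p,f}\ge\sigma(\kappa,0,D/2)\ge\mu_p(\kappa,D).
\end{equation}
This proves the theorem.
\end{proof}

\section{Sharpness}

This section is not needed for the proof. For $M=[-D/2,D/2]$ and $f=\kappa t^2/2$, equality holds in Theorem \ref{main} by definition. Thus \eqref{final} also shows that $\sigma(\kappa,0,D/2)=\mu_p(\kappa,D)$.

In higher dimensions we recall the cylinders of \cite[Section 6]{LW2}. Let $n\ge3$, or let $n=2$ and $\kappa\le0$. Take the product of a round $(n-1)$-sphere of small radius $r$ with $[-D_r/2,D_r/2]$, where $D_r=\sqrt{D^2-\pi^2r^2}$, and let $f=\kappa t^2/2$. This manifold has diameter $D$ and totally geodesic boundary, and it satisfies $\Ric+\nabla^2f\ge\kappa\,g$. Testing \eqref{lambda} with odd functions of $t$ gives $\lambda_{p,f}\le\sigma(\kappa,0,D_r/2)$, and the right side tends to $\mu_p(\kappa,D)$ as $r\to0$. Closed examples are constructed in \cite{AN12,LW2}.

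\begin{thebibliography}{99}

\bibitem{Andrews15}
B.~Andrews, \emph{Moduli of continuity, isoperimetric profiles, and multi-point estimates in geometric heat equations}, Surv. Differ. Geom. \textbf{19}, Int. Press (2015), 1--47.

\bibitem{AC11}
B.~Andrews and J.~Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. \textbf{24} (2011), 899--916.

\bibitem{AC13}
B.~Andrews and J.~Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem{AN12}
B.~Andrews and L.~Ni, \emph{Eigenvalue comparison on Bakry-Emery manifolds}, Comm. Partial Differential Equations \textbf{37} (2012), 2081--2092.

\bibitem{BQ00}
D.~Bakry and Z.~Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. \textbf{155} (2000), 98--153.

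\bibitem{Calderon19}
E.~Calderon, \emph{Functional inequalities on weighted Riemannian manifolds subject to curvature-dimension conditions}, Ph.D. thesis, Technion, arXiv:1905.08866.

\bibitem{CM17}
F.~Cavalletti and A.~Mondino, \emph{Sharp geometric and functional inequalities in metric measure spaces with lower Ricci curvature bounds}, Geom. Topol. \textbf{21} (2017), 603--645.

\bibitem{Klartag17}
B.~Klartag, \emph{Needle decompositions in Riemannian geometry}, Mem. Amer. Math. Soc. \textbf{249} (2017), no.~1180.

\bibitem{Korevaar83}
N.~Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. \textbf{32} (1983), 603--614.

\bibitem{Kroger92}
P.~Kr\"oger, \emph{On the spectral gap for compact manifolds}, J. Differential Geom. \textbf{36} (1992), 315--330.

\bibitem{Li79}
P.~Li, \emph{A lower bound for the first eigenvalue of the Laplacian on a compact manifold}, Indiana Univ. Math. J. \textbf{28} (1979), 1013--1019.

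\bibitem{LY80}
P.~Li and S.~T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. \textbf{36}, Amer. Math. Soc. (1980), 205--239.

\bibitem{LW1}
X.~Li and K.~Wang, \emph{Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian}, arXiv:1910.02295.

\bibitem{LW2}
X.~Li and K.~Wang, \emph{Sharp lower bound for the first eigenvalue of the weighted $p$-Laplacian II}, arXiv:1911.04596.

\bibitem{Lieberman88}
G.~M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. \textbf{12} (1988), 1203--1219.

\bibitem{Matei00}
A.-M. Matei, \emph{First eigenvalue for the $p$-Laplace operator}, Nonlinear Anal. \textbf{39} (2000), 1051--1068.

\bibitem{NV14}
A.~Naber and D.~Valtorta, \emph{Sharp estimates on the first eigenvalue of the $p$-Laplacian with negative Ricci lower bound}, Math. Z. \textbf{277} (2014), 867--891.

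\bibitem{Ni13}
L.~Ni, \emph{Estimates on the modulus of expansion for vector fields solving nonlinear equations}, J. Math. Pures Appl. (9) \textbf{99} (2013), 1--16.

\bibitem{Sakaguchi87}
S.~Sakaguchi, \emph{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{14} (1987), 403--421.

\bibitem{Tolksdorf84}
P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations \textbf{51} (1984), 126--150.

\bibitem{Valtorta12}
D.~Valtorta, \emph{Sharp estimate on the first eigenvalue of the $p$-Laplacian}, Nonlinear Anal. \textbf{75} (2012), 4974--4994.

\bibitem{ZW17}
Y.~Zhang and K.~Wang, \emph{An alternative proof of lower bounds for the first eigenvalue on manifolds}, Math. Nachr. \textbf{290} (2017), 2708--2713.

\bibitem{ZY84}
J.~Q. Zhong and H.~C. Yang, \emph{On the estimate of the first eigenvalue of a compact Riemannian manifold}, Sci. Sinica Ser. A \textbf{27} (1984), 1265--1273.

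\end{thebibliography}

\end{document}
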